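# Top-$k$ Ranking at Every Sparsity Level: Optimality of Likelihood-Ratio Scores and Sub-Optimality of MLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax Hamming error and the exact recovery threshold of top-$k$ ranking in the Bradley–Terry–Luce (BTL) model with bounded dynamic range. The edge probability $p$ and the number of games $L$ are arbitrary, subject only to conditions that are necessary for consistency. Chen, Gao and Zhang obtained sharp results when $np/\log n\to\infty$, and their formulas are the Gaussian limit of ours. Our upper bound is attained by ranking likelihood-ratio scores, without knowledge of the skill gap. It shows that exact recovery can succeed on a disconnected comparison graph. Our lower bounds need neither the condition $L\gtrsim(\log n)^8$ nor the enlarged parameter space used previously. We also find the threshold of the maximum likelihood estimator (MLE) when $np$ is a large constant multiple of $\log n$. In that regime the MLE is in general strictly sub-optimal.

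## 1 Introduction

Suppose each pair among $n$ players meets with probability $p$, and a pair that meets plays $L$ games. Under the BTL model, player $i$ wins a game against player $j$ with probability $\psi(\theta_i-\theta_j)$, where $\psi(t)=1/(1+e^{-t})$. Top-$k$ ranking asks for the $k$ players with the largest skills $\theta_i$. Its difficulty depends on the gap $\Delta$ between the $k$th and $(k+1)$th skills and on the range $\kappa$ of all the skills.

The order of the sample complexity of exact recovery was found in [7, 6]. The sharp theory is due to Chen, Gao and Zhang [5]. Put
$$\tau=\log\frac{n-k}{k},\qquad V(\kappa)=\max_{0\le x\le\kappa}\frac{n}{k\psi'(x)+(n-k)\psi'(\kappa-x)},\qquad \mathsf{SNR}=\frac{npL\Delta^2}{V(\kappa)}.$$
For bounded $\kappa$, they proved that the proportion of mistakes made by the MLE is at most of order
$$\exp\Big\{-\frac12\Big(\frac{\sqrt{\mathsf{SNR}}}{2}-\frac{\tau}{\sqrt{\mathsf{SNR}}}\Big)_+^2\Big\},\tag{1}$$
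up to a factor $1+o(1)$ in $\mathsf{SNR}$. They also gave lower bounds, and located the boundary of exact recovery at
$$\mathsf{SNR}=2\big(\sqrt{\log k}+\sqrt{\log(n-k)}\big)^2.\tag{2}$$

These results carry three restrictions. The sharp constants need $np/\log n\to\infty$. The impossibility of exact recovery needs $L\gtrsim(\log n)^8$. The lower bound for (1) is proved over a larger parameter space, in which the gap separates ranks $k$ and $k+2$. Later work has treated inference [10] and semi-random or general graphs [16, 17, 11]. It concerns connected graphs, and its top-$k$ guarantees hold up to constant or logarithmic factors. As far as we know, (1) and (2) have remained the sharpest results for this problem.

This paper removes all three restrictions. We assume only that $np\to\infty$ and $npL\Delta^2\to\infty$, and no method is consistent otherwise. The answer is no longer a function of $\mathsf{SNR}$. It is governed by a Chernoff function that also accounts for the randomness of a player's schedule, much like the Chernoff–Hellinger divergence in community detection [2]. For example, when $k\asymp n$ and $\kappa\to0$, the optimal error is
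$$\exp\big\{-(1+o(1))\,np\,\big(1-e^{-L\Delta^2/32}\big)\big\}.$$
When $L\Delta^2$ is sufficiently large, the boundary of exact recovery is $np=\log k$. This can lie far below the connectivity threshold $np=\log n$.

A new method is needed to reach these limits. When $np=a\log n$ with $a$ a large constant, the MLE exists and has optimal estimation rates [5]. We show that it nevertheless misses the exact recovery threshold. This is consistent with [5], whose optimality theorem concerns the limit $a\to\infty$.

Our method scores each player by inverting a family of likelihood-ratio tests. The device goes back to Huber [12]; see also Sievers [15]. It is useful here because ranking the scores performs as well as the test placed at the unknown location of the gap.

Section 2 describes the model and the methods. Sections 3 and 4 give the results for the score method and the MLE, Section 5 compares them, and Section 6 gives the lower bound for partial recovery. Sections 7–9 contain the main proofs, and Section 10 proves the technical lemmas.

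All parameters may depend on $n$, except for a fixed upper bound $c_1$ on $\kappa$. The positive constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $c_1$ unless a subscript indicates otherwise. "With high probability" means with probability $1-o(1)$, uniformly over the parameter space. We write $b(t)=\log(1+e^t)$, so that $b'=\psi$, and $D(\cdot\|\cdot)$ for the Kullback–Leibler divergence between Bernoulli laws.

## 2 Models and Methods

**The BTL Model.** We observe an Erdős–Rényi graph $A\sim\mathcal G(n,p)$. On each edge we independently observe the number of wins $W_{ij}=L-W_{ji}\sim\mathrm{Bin}(L,\psi(\theta_i-\theta_j))$.

**Parameter Space and Loss.** Let $k\le n/2$ and $0<\Delta\le\kappa\le c_1$. Writing $\theta_{(1)}\ge\dots\ge\theta_{(n)}$ for the sorted skills, define
$$\Theta=\Theta(k,\Delta,\kappa)=\{\theta\in\mathbb R^n:\ \theta_{(k)}-\theta_{(k+1)}\ge\Delta,\ \theta_{(1)}-\theta_{(n)}\le\kappa\}.$$
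Let $S^*$ be the top-$k$ set. An estimator is a set $\widehat S$ of size $k$, and its loss is $\mathsf H_k(\widehat S)=|\widehat S\triangle S^*|/(2k)$. These are the space and the loss of [5], written for sets instead of rank vectors.

**The MLE.** The set $\widehat S_{\rm MLE}$ indexes the $k$ largest coordinates of the maximizer $\widehat\theta$ of the unpenalized likelihood.

**The Score Method.** The method uses $k,p,L,c_1$ and a small constant $\epsilon>0$. It uses neither $\Delta$ nor $\kappa$.

*Step 1: splitting.* Label each pair of players independently as *pilot*, *validation* or *main*, with probabilities $\epsilon,\epsilon,1-2\epsilon$. Graph splitting is borrowed from [1]. Put $d=\epsilon np$.

*Step 2: pilot estimate.* In the graph of pilot edges, delete all vertices whose degree lies outside $[0.9d,1.1d]$. Then repeatedly delete any vertex with fewer than $0.8d$ remaining neighbors. The surviving set $\mathcal C$ is a core of the kind used in [8].

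Define a version of the empirical logit on $\{0,\dots,L\}$ by
$$\varphi(L-w)=-\varphi(w),\qquad \varphi(w+1)-\varphi(w)=\min\Big\{\frac1{w+1}+\frac1{L-w},\ \frac{4}{L\psi(-c_1)}\Big\}.$$
Let $g(t)=\mathbb E\varphi(\mathrm{Bin}(L,\psi(t)))$ for $|t|\le c_1$, and extend $g$ continuously with slope one. The pilot estimate $\widetilde\theta\in\mathbb R^{\mathcal C}$ solves
$$\sum_{j\in\mathcal C:\ \{i,j\}\text{ pilot}}A_{ij}\big[\varphi(W_{ij})-g(\widetilde\theta_i-\widetilde\theta_j)\big]=0,\qquad i\in\mathcal C.\tag{3}$$
The function $g$ is odd, and Section 10 shows that $g'\ge c$. Hence (3) is the first-order condition of a convex problem. On a connected core, it has a solution that is unique up to a shift.

*Step 3: scores.* Let $O_i$ be the set of $j\in\mathcal C$ for which $\{i,j\}$ is a main pair. For a width $h>0$, define
$$\Lambda_i(s)=\sum_{j\in O_i}A_{ij}\Big[hW_{ij}-L\big\{b(s+h-\widetilde\theta_j)-b(s-\widetilde\theta_j)\big\}\Big],\qquad \widehat s_i=\sup\Big\{s:\Lambda_i(s)>\frac{\tau}{1-\epsilon}\Big\},\tag{4}$$
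where $\sup\emptyset=-\infty$. Thus $\Lambda_i(s)$ is a plug-in log-likelihood ratio of $\theta_i=s+h$ against $\theta_i=s$. Let $\widehat S(h)$ index the $k$ largest scores, with ties broken arbitrarily.

*Step 4: choice of width.* Consider the widths
$$h_m=(1+\epsilon)^m\sqrt{\frac{1+\tau}{npL}}$$
for the integers $m\ge0$ with $(1+\epsilon)^m\le np$ and $h_m\le c_1$. We select one of the sets $\widehat S_m=\widehat S(h_m)$ by a tournament in the style of Birgé [3].

Define $v_i^{(m)}$ like $\widehat s_i$, but with validation pairs, width $h_m/4$ and threshold $0$. For $l<m$ with $\widehat S_l\ne\widehat S_m$, say that $m$ beats $l$ if
$$\operatorname{med}\{v_i^{(m)}:i\in\widehat S_m\setminus\widehat S_l\}>\operatorname{med}\{v_i^{(m)}:i\in\widehat S_l\setminus\widehat S_m\}+h_m/2,$$
where med is the lower median. Otherwise $l$ beats $m$. The output $\widehat S_{\rm LR}$ is a set $\widehat S_m$ minimizing
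$$D_m=\max\{|\widehat S_l\setminus\widehat S_m|:\ l\text{ beats }m\},\qquad\max\emptyset=0.$$
If the core is empty or disconnected, or there is no admissible width, the output is arbitrary.

## 3 Results for the Score Method

Consider testing whether a player has skill $\Delta$ or $0$ from one game against an opponent of skill $z$. For $\lambda\in[0,1]$, the Chernoff function of this test is
$$\begin{aligned}J_\lambda(z)&=(1-\lambda)b(\Delta-z)+\lambda b(-z)-b((1-\lambda)\Delta-z)\\&=\int_0^\Delta\min\{\lambda u,(1-\lambda)(\Delta-u)\}\,\psi'(u-z)\,du.\end{aligned}\tag{5}$$
For $x\in[\Delta,\kappa]$ and $\gamma>0$, define
$$I_x(\lambda)=kp\big(1-e^{-LJ_\lambda(x)}\big)+(n-k)p\big(1-e^{-LJ_\lambda(x-\kappa)}\big),$$
$$\mathcal E_x(\gamma)=\max_{0\le\lambda\le1}\{\gamma I_x(\lambda)-\lambda\tau\},\qquad \mathcal E(\gamma)=\min_{\Delta\le x\le\kappa}\mathcal E_x(\gamma).$$
The argument $\gamma$ plays the role of the factor $1+o(1)$ in (1). Finally, let
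$$N=np\min(1,L\Delta^2).$$

**Theorem 3.1.** *Assume $N\to\infty$. Fix $\delta\in(0,1/2)$ and take $\epsilon=c\delta$ with $c$ sufficiently small. Then, with probability $1-o(1)$ uniformly over $\theta\in\Theta$,*
$$\mathsf H_k(\widehat S_{\rm LR})\le\exp\{-\mathcal E(1-\delta)\}.$$

Theorem 6.1 gives the matching lower bound. Three special cases explain the exponent.

**Weak edges.** Suppose $L\Delta^2\to0$. By (5),
$$1-e^{-LJ_\lambda(z)}=(1+o(1))\,\lambda(1-\lambda)L\Delta^2\psi'(z)/2$$
uniformly. Therefore $\mathcal E(\gamma)=\max_\lambda\{(\gamma+o(1))\lambda(1-\lambda)\mathsf{SNR}/2-\lambda\tau\}$, which is the exponent in (1). So (1) holds however slowly $np$ diverges. This case contains the regime of [5], because $np/\log n\to\infty$ and $\mathsf{SNR}=O(\log n)$ force $L\Delta^2\to0$.

**Balanced groups.** If $k\asymp n$, then $\mathcal E(\gamma)=\gamma\min_x\max_\lambda I_x(\lambda)+O(1)$. When $\kappa\to0$, this gives the rate displayed in the introduction.

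**Strong edges.** Suppose $L\Delta^2/(1+\tau/(np))\to\infty$. Choose $\lambda\le1/2$ with $\lambda L\Delta^2\to\infty$ and $\lambda\tau=o(np)$. This gives $\mathcal E(\gamma)=(\gamma-o(1))np$.

Exact recovery is governed by
$$T=\inf_{\Delta\le x\le\kappa}\ \sup_{0<\lambda<1}\ \frac{I_x(\lambda)}{(1-\lambda)\log k+\lambda\log(n-k)}.$$

**Theorem 3.2.** *Assume $np\to\infty$ and $\liminf T>1$. For every sufficiently small constant $\epsilon$, we have $\widehat S_{\rm LR}=S^*$ with probability $1-o(1)$ uniformly over $\Theta$.*

**Theorem 3.3.** *Assume $np\to\infty$ and $\limsup T<1$. Then*
$$\inf_{\widehat S}\sup_{\theta\in\Theta}\mathbb P_\theta(\widehat S\ne S^*)\to1.$$

For weak edges, the boundary $T=1$ is asymptotically (2). Thus Theorem 3.3 removes the condition $L\gtrsim(\log n)^8$ from [5, Theorem 3.4].

For strong edges, the boundary is $np=\log k$. For instance, with enough games per edge, the top $\sqrt n$ players can be found exactly when $np=0.6\log n$, although about $n^{0.4}$ players never play. The best player can be found however slowly $np$ diverges.

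## 4 Results for the MLE

In this section and the next, $L,\Delta,\kappa$ are fixed, and
$$np=a\log n,\qquad k/n\to w,\qquad \log k/\log n\to\beta.\tag{6}$$
Write $\langle f\rangle_x=wf(x)+(1-w)f(x-\kappa)$. For $t\in[0,\Delta]$, put
$$\begin{aligned}K_0(z)&=L\,D(\psi(t-z)\|\psi(-z))=L\int_0^tu\,\psi'(u-z)\,du,\\K_1(z)&=L\,D(\psi(t-z)\|\psi(\Delta-z))=L\int_t^\Delta(\Delta-u)\psi'(u-z)\,du.\end{aligned}\tag{7}$$
Let $G_0(t,x)=\langle1-e^{-K_0}\rangle_x$ and $G_1(t,x)=\langle1-e^{-K_1}\rangle_x$. As $t$ runs over $[0,\Delta]$, $G_0$ increases strictly from zero and $G_1$ decreases strictly to zero. Hence $G_1=\beta G_0$ has a unique solution $t_x\in(0,\Delta]$, which is continuous in $x$. Define
$$a_{\rm MLE}=\max_{\Delta\le x\le\kappa}\frac1{G_0(t_x,x)}.$$

**Theorem 4.1.** *Assume (6) with $a\ge c_0$, where $c_0$ is a sufficiently large constant depending only on $c_1$.*

1. *If $a>a_{\rm MLE}$, then $\sup_{\Theta}\mathbb P_\theta(\widehat S_{\rm MLE}\ne S^*)\to0$.*
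2. *If $a<a_{\rm MLE}$, then $\sup_{\Theta}\mathbb P_\theta(\widehat S_{\rm MLE}\ne S^*)\to1$.*

The constant $c_0$ is that of [5, Theorem 3.1]. In particular, the MLE exists with high probability in both cases.

## 5 Comparison of the Two Methods

Under (6) we have $T\to a/a^*$, where
$$a^*=\max_{\Delta\le x\le\kappa}\ \inf_{0<\lambda<1}\ \frac{(1-\lambda)\beta+\lambda}{\langle1-e^{-LJ_\lambda}\rangle_x}.$$
By Theorems 3.2 and 3.3, $a^*$ is the optimal threshold, and the score method attains it.

**Lemma 5.1.** *We have $a_{\rm MLE}\ge a^*$. The inequality is strict if $\beta<1$ or $w>0$.*

*Proof.* Let $x$ attain the maximum in $a^*$, and take $t=t_x$.

Suppose $\beta=0$. Then $t=\Delta$. By concavity in $\lambda$, the infimum is approached as $\lambda\to0$. Hence $a^*=1/\langle K_0\rangle_x<1/G_0\le a_{\rm MLE}$.

Suppose $\beta>0$, and take $\lambda=1-t/\Delta\in(0,1)$. By (5) and (7), $LJ_\lambda=(1-\lambda)K_1+\lambda K_0$. Jensen's inequality gives
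$$\langle1-e^{-LJ_\lambda}\rangle_x\ge(1-\lambda)G_1+\lambda G_0=\{(1-\lambda)\beta+\lambda\}G_0.$$
Thus $a^*\le1/G_0\le a_{\rm MLE}$.

Equality requires $K_0=K_1$ at each point of positive weight. This implies $G_0=G_1$, and so $\beta=1$. Moreover,
$$K_1(z)-K_0(z)=L\int_0^\Delta\{\psi(u-z)-\psi(t-z)\}\,du.$$
For $z=x$, the function $\psi(\cdot-z)$ is strictly convex on $[0,\Delta]$, so the integral can vanish only if $t>\Delta/2$. For $z=x-\kappa$, it is strictly concave, so the integral can vanish only if $t<\Delta/2$. Equality is therefore impossible when $w>0$. ∎

Since $a^*\gtrsim1/(L\Delta^2)$, the interval $(a^*,a_{\rm MLE})$ lies above $c_0$ when $L\Delta^2$ is a small constant. On that interval, the score method is exact with high probability, while the MLE fails with probability tending to one in the worst case.

**Example 5.1.** Let $k=n^{o(1)}$ and $K=L\,D(\psi(\kappa)\|\psi(\kappa-\Delta))$. Then
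$$a^*=\frac1K,\qquad a_{\rm MLE}=\frac1{1-e^{-K}}>a^*+\frac12.$$
The ratio of the two thresholds tends to one as $K\to0$, in agreement with [5].

## 6 Minimax Lower Bound of Partial Recovery

The next theorem holds over $\Theta$ itself. It is a statement in probability, so it also bounds the expected loss from below.

**Theorem 6.1.** *Fix $\delta\in(0,1/2)$. If $N\to\infty$ and $\mathcal E(1+\delta)\le\log k$, then*
$$\inf_{\widehat S}\sup_{\theta\in\Theta}\mathbb P_\theta\Big(\mathsf H_k(\widehat S)\ge\tfrac12\exp\{-\mathcal E(1+\delta)\}\Big)\to1.$$

The denominator in $T$ equals $\log k+\lambda\tau$. Therefore
$$\gamma T>1\ \Longrightarrow\ \mathcal E(\gamma)>\log k,\qquad \gamma T<1\ \Longrightarrow\ \mathcal E(\gamma)\le\log k.\tag{8}$$
So the second hypothesis holds for all small $\delta$ whenever $\limsup T<1$. Section 9.2 shows that $N\to\infty$ is necessary for a vanishing loss.

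## 7 Analysis of the Score Method

### 7.1 Overview of the Techniques

A thresholding argument reduces the ranking error to the errors of one test, which we control by Chernoff bounds. The main difficulty is that an error $r_j$ in the pilot estimate changes a summand of (4) by up to $Lh|r_j|$, and $L$ is unrestricted. We therefore need exponential moments of the pilot errors. The transform $\varphi$ provides them, because it makes (3) linear up to an error that is exponentially small in $L$.

Shift $\theta$ so that $\theta_{(k+1)}=0$, and put $x=\theta_{(1)}$. Then
$$\theta_i\in[\Delta,x]\ \text{ for }i\in S^*,\qquad \theta_i\in[x-\kappa,0]\ \text{ for }i\notin S^*.\tag{9}$$
Shifting $\widetilde\theta$ does not change the output. We may therefore assume that $r_j=\widetilde\theta_j-\theta_j$ sums to zero over $\mathcal C$. We write $J^h_\lambda$, $I^h_x$, $\mathcal E^h_x$ and $N_h$ for the quantities of Section 3 with $h$ in place of $\Delta$.

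### 7.2 Some Technical Lemmas

Both lemmas are proved in Section 10.

**Lemma 7.1.** *The following hold uniformly over $|z|\le3c_1$, $x\in[\Delta,\kappa]$ and $\lambda\in[0,1]$.*

*(i) We have $J_\lambda(z)\asymp\lambda(1-\lambda)\Delta^2$, $|\partial_\lambda J_\lambda(z)|\lesssim\Delta^2$ and $-\partial_\lambda^2J_\lambda(z)\asymp\Delta^2$. Also*
$$np\big(1-e^{-LJ_\lambda(z)}\big)\asymp I_x(\lambda)\lesssim I_x(1/2)\asymp N,\qquad c\,npL\Delta^2\le I_x'(0)\le npL\Delta^2/8.$$

*(ii) The function $J_\lambda(\cdot)$ is nondecreasing on $(-\infty,0]$ and nonincreasing on $[\Delta,\infty)$.*

*(iii) The function $I_x$ is concave, and every maximizer in $\mathcal E_x(\gamma)$ is at most $1-c$.*

*(iv) If $\gamma\le2$, $0<\delta\le1$ and $\mathcal E_x(\gamma)>0$, then $\mathcal E_x(\gamma+\delta)\ge\mathcal E_x(\gamma)+c\delta^2N$.*

**Lemma 7.2.** *Assume $d\to\infty$. With high probability, the pilot graph has a connected core of size $n-o(n)$ and satisfies, for all $0\le v\le c_1L$,*
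$$\mathbb E\Big[\frac1n\sum_{j\in\mathcal C}\big(e^{v(|r_j|\wedge1)}-1\big)\ \Big|\ \text{pilot graph}\Big]\le\frac{Cv}{\sqrt{dL}}\exp\Big(\frac{Cv^2}{dL}\Big).$$

### 7.3 A Fixed Width

Let $\mathcal F$ be generated by the labels and the pilot data. Let $\mathcal A\in\mathcal F$ be the event on which the conclusions of Lemma 7.2 hold and every player has at least $(1-3\epsilon)n$ main pairs and $\epsilon n/2$ validation pairs into $\mathcal C$. Lemma 7.2 and Hoeffding's inequality give $\mathbb P(\mathcal A)\to1$.

Fix $h\le c_1$ and $|s|\le2c_1$. Consider the exact log-likelihood ratio
$$\ell_{ij}=hW_{ij}-L\{b(s+h-\theta_j)-b(s-\theta_j)\}.$$
The binomial moment generating function shows that $e^{-LJ^h_\lambda(\theta_j-s)}$ equals $\mathbb Ee^{-\lambda\ell_{ij}}$ when $\theta_i=s+h$, and equals $\mathbb Ee^{(1-\lambda)\ell_{ij}}$ when $\theta_i=s$. By stochastic monotonicity, it bounds these expectations when $\theta_i\ge s+h$ and when $\theta_i\le s$, respectively. Replacing $\theta_j$ by $\widetilde\theta_j$ changes $\ell_{ij}$ by at most $Lh(|r_j|\wedge1)$.

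Take $c$ such that $J_\lambda^h\ge c\lambda(1-\lambda)h^2$, and define
$$Q_i(\lambda)=p\sum_{j\in O_i}\big(1-e^{-LJ^h_\lambda(\theta_j-s)}\big),\qquad R_h(u)=p\,e^{-c\epsilon uLh^2}\sum_{j\in\mathcal C}\big(e^{uLh(|r_j|\wedge1)}-1\big).$$
Given $\mathcal F$, the summands in (4) are independent. Using $1+y\le e^y$, we obtain
$$\begin{aligned}\mathbb E\big[e^{-\lambda\Lambda_i(s)}\mid\mathcal F\big]&\le e^{-Q_i(\lambda)+R_h(\lambda)}&&\text{if }\theta_i\ge s+h,\ \lambda\le1-\epsilon,\\ \mathbb E\big[e^{(1-\lambda)\Lambda_i(s)}\mid\mathcal F\big]&\le e^{-Q_i(\lambda)+R_h(1-\lambda)}&&\text{if }\theta_i\le s,\ \lambda\ge\epsilon.\end{aligned}\tag{10}$$
The same bounds hold with validation pairs in place of main pairs.

Put $\sigma^2=Lh^2$ and apply Lemma 7.2 with $v=uLh$. For large $d$ and every $u\in[0,1]$,
$$\mathbb E[R_h(u)\mathbb I_{\mathcal A}]\le C_\epsilon\sqrt{np}\;u\sigma\,e^{-c\epsilon u\sigma^2/2}\le C_\epsilon\sqrt{N_h}.\tag{11}$$

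**Proposition 7.1.** *There is a constant $C_2$ such that, if $\epsilon$ is small, $h\le\Delta$ and $N_h\to\infty$, then with high probability*
$$\mathsf H_k(\widehat S(h))\le\exp\{-\mathcal E_x^h(1-C_2\epsilon)+N_h^{2/3}\}.$$

*Proof.* Each $\Lambda_i$ is continuous and nonincreasing, so
$$U:=\{i:\widehat s_i>0\}=\{i:\Lambda_i(0)>\tau/(1-\epsilon)\}.$$
One of the sets $U$ and $\widehat S(h)$ contains the other. Hence $|\widehat S(h)\triangle U|=\big||U|-k\big|\le|U\triangle S^*|$, and so $\mathsf H_k(\widehat S(h))\le|U\triangle S^*|/k$. This is the thresholding argument of [5, Lemma 3.1].

Take $s=0$ and write $I=I^h_x$. By (9) and Lemma 7.1(ii), the sum defining $Q_i$ would be at least $I$ if it ran over all players. On $\mathcal A$, at most $3\epsilon n$ terms are missing. Lemma 7.1(i) then gives $Q_i\ge(1-C\epsilon)I$.

Let $\lambda$ be a maximizer in $\mathcal E^h_x(1-C_2\epsilon)$. Then $\lambda\le1-\epsilon$ by Lemma 7.1(iii), and $\lambda\tau\le I(\lambda)$ because the maximum is nonnegative. Put $\mu=(1-\epsilon)\lambda+\epsilon$. Concavity gives $I(\mu)\ge(1-\epsilon)I(\lambda)$.

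Apply Markov's inequality, using the first line of (10) at $\lambda$ and the second at $\mu$. On $\mathcal A$,
$$\begin{aligned}\mathbb E\big[|S^*\setminus U|\mid\mathcal F\big]&\le k\exp\Big\{\frac{\lambda\tau}{1-\epsilon}-(1-C\epsilon)I(\lambda)+R_h(\lambda)\Big\},\\ \mathbb E\big[|U\setminus S^*|\mid\mathcal F\big]&\le ke^{\tau}\exp\big\{-(1-\lambda)\tau-(1-C\epsilon)I(\mu)+R_h(1-\mu)\big\}.\end{aligned}$$
For $C_2=C+2$, both are at most
$$k\exp\{-\mathcal E_x^h(1-C_2\epsilon)+R_h(\lambda)+R_h(1-\mu)\}.$$
By (11), the two remainders are $O_{\mathbb P}(\sqrt{N_h})$. A further application of Markov's inequality finishes the proof. ∎

### 7.4 Proofs of Theorem 3.1 and Theorem 3.2

*Proof of Theorem 3.1.* Since $\mathsf H_k\le1$, we may assume $\mathcal E(1-\delta)>0$. Then $\tau<I_x'(0)\le npL\Delta^2/8$. As $N\to\infty$, this gives $h_0\le\Delta$ for large $n$. Let $m^*$ be the largest admissible index with $h:=h_{m^*}\le\Delta$.

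We first show that $N_h\asymp N$ and
$$\mathcal E_x^h(1-C_2\epsilon)\ge\mathcal E_x(1-\delta/2).\tag{12}$$
There are two cases.

- Suppose $(1+\epsilon)h>\Delta$. Rescale the integral in (5) and use that $\log\psi'$ is 1-Lipschitz. This gives $J^h_\lambda\ge(1-C\epsilon)J_\lambda$. Hence $I^h_x\ge(1-C\epsilon)I_x$, and (12) follows from the choice of $\epsilon$.
- Otherwise $(1+\epsilon)^{m^*+1}>np$, so $Lh^2\ge(1+\tau)np/4$. Taking $\lambda=1/(2+\tau)$ shows that the left side of (12) is at least $(1-C_2\epsilon-o(1))np$. The right side is at most $(1-\delta/2)np$.

Let $\nu=|\widehat S_{m^*}\setminus S^*|$. Proposition 7.1, (12) and Lemma 7.1(iv) give, with high probability,
$$\nu/k\le\exp\{-\mathcal E(1-\delta)-c\delta^2N\}.\tag{13}$$

We next analyze the tournament. Write $N_m=N_{h_m}$. Call a player $i$ *accurate at level $m$* if
$$\theta_i-h_m/4<v_i^{(m)}\le\theta_i.$$
Apply (10) to the validation pairs, with width $h_m/4$, $\lambda=1/2$ and $s\in\{\theta_i-h_m/4,\theta_i\}$. On $\mathcal A$ we have $Q_i(1/2)\ge c_\epsilon N_m$. By (11), $R_{h_m/4}(1/2)\le c_\epsilon N_m/2$ except on a part of $\mathcal A$ of probability at most $C_\epsilon N_m^{-1/2}$. On the rest of $\mathcal A$, each player is inaccurate with conditional probability at most $2e^{-c_\epsilon N_m/2}$.

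Consider the match between $m^*$ and another index $m$. It is played at level $m'=\max(m,m^*)$. Call it *clean* if fewer than a third of the players are inaccurate at level $m'$ in each of $\widehat S_m\setminus\widehat S_{m^*}$ and $\widehat S_{m^*}\setminus\widehat S_m$. Given $\mathcal F$, these sets are independent of the validation data. By Markov's inequality, the probability that $\mathcal A$ holds and the match is not clean is at most $C_\epsilon N_{m'}^{-1/2}$.

Now $N_m=\min\{np,(1+\tau)(1+\epsilon)^{2m}\}$. There are $O_\epsilon(\log np)$ indices, and $m^*=O_\epsilon(\log N_{m^*})$. The sum of these probabilities is therefore at most
$$C_\epsilon\Big(\frac{\log N}{\sqrt N}+\frac{\log np}{\sqrt{np}}\Big)=o(1).$$

Suppose all these matches are clean, and let $|\widehat S_m\setminus\widehat S_{m^*}|>10\nu$. The set $\widehat S_{m^*}\setminus\widehat S_m$ contains at most $\nu$ players outside $S^*$, so its median validation score exceeds $\Delta-h_{m'}/4$. The set $\widehat S_m\setminus\widehat S_{m^*}$ contains at most $\nu$ players of $S^*$, so its median is at most zero.

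If $m<m^*$, then $h_{m'}\le\Delta$, and $m^*$ clears the margin $h_{m'}/2$. If $m>m^*$, then $m$ fails to clear it. In both cases $m^*$ beats $m$. Hence $D_{m^*}\le10\nu$.

Let $\widehat m$ be the selected index. If $\widehat S_{\widehat m}\ne\widehat S_{m^*}$, one of the two indices beats the other, so
$$|\widehat S_{\widehat m}\setminus\widehat S_{m^*}|\le\max(D_{\widehat m},D_{m^*})\le10\nu.$$
Thus $\mathsf H_k(\widehat S_{\rm LR})\le11\nu/k$, and (13) completes the proof. ∎

*Proof of Theorem 3.2.* Since $I_x(\lambda)\le\lambda I_x'(0)$, we have
$$T\le npL\Delta^2/\log(n-k).\tag{14}$$
The assumptions therefore imply $N\to\infty$. For small $\delta$, (8) gives $\mathcal E(1-\delta)>\log k$. By Theorem 3.1, the loss is below $1/k$ with high probability, and hence zero. ∎

## 8 Analysis of the MLE

We use the following consequence of [5, Theorem 3.1 and Lemmas 8.6–8.7]. The vector $\theta^{(i)}$ below is the centered leave-one-out estimator of that paper.

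**Lemma 8.1 ([5]).** *Assume $np\ge c_0\log n$, and shift $\widehat\theta$ to have the same mean as $\theta$. There are vectors $\theta^{(i)}\in\mathbb R^{n-1}$, each independent of the data involving player $i$, with $\|\theta^{(i)}-\theta_{-i}\|_\infty\le10$, such that the following holds with probability $1-O(n^{-7})$. The MLE exists, and for all $i$,*
$$\|\theta^{(i)}-\theta_{-i}\|^2\le\frac{C}{pL},\qquad\|\theta^{(i)}-\widehat\theta_{-i}\|^2\le\frac C{npL}.$$

We also need a variance bound, which is proved in Section 10.

**Lemma 8.2.** *Let $X$ count the occurrences among finitely many events determined by independent random elements. If each element affects at most two of the events, then $\operatorname{Var}X\le2\mathbb EX$.*

*Proof of Theorem 4.1.* We first remove the estimation error of the opponents. Condition on $\theta^{(i)}$, and suppose $\|\theta^{(i)}-\theta_{-i}\|^2\le C/(pL)$. For any fixed $u>0$,
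$$\mathbb E\exp\Big(u\sum_jA_{ij}|\theta^{(i)}_j-\theta_j|\Big)\le\exp\big(C_u\,p\|\theta^{(i)}-\theta_{-i}\|_1\big)\le\exp(C_u\sqrt{np})=n^{o(1)}.$$
Since $u$ is arbitrary, a union bound gives $\max_i\sum_jA_{ij}|\theta_j^{(i)}-\theta_j|=o_{\mathbb P}(\log n)$. All degrees are $O(np)$ with high probability. Cauchy–Schwarz and Lemma 8.1 then give
$$\max_i\sum_jA_{ij}|\widehat\theta_j-\theta_j|=o_{\mathbb P}(\log n).$$

Let $Z_i(t)=\sum_jA_{ij}\{W_{ij}-L\psi(t-\theta_j)\}$. The MLE solves $\sum_jA_{ij}\{W_{ij}-L\psi(\widehat\theta_i-\widehat\theta_j)\}=0$. Therefore, for each fixed $\zeta>0$, with high probability and for all $i,t$,
$$Z_i(t)\ge\zeta\log n\ \Rightarrow\ \widehat\theta_i>t,\qquad Z_i(t)\le-\zeta\log n\ \Rightarrow\ \widehat\theta_i<t.\tag{15}$$

If $\theta_i=s$ and $\theta_j=z$, then $W_{ij}-L\psi(t-z)$ has moment generating function
$$M_z(u)=\exp\big(L\{b(s+u-z)-b(s-z)-u\psi(t-z)\}\big).$$
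For every $z$, this is minimized at the same point $u=t-s$. The minimum is $e^{-K_0(z)}$ when $s=0$, and $e^{-K_1(z)}$ when $s=\Delta$.

*Part 1.* Normalize $\theta$ as in (9), and take $t$ slightly below $t_x$. Then $aG_0(t,x)>1$ and $aG_1(t,x)>\beta$. By compactness, the margins can be taken uniform in $x$.

By (7), the functions $K_0$ and $K_1$ have the monotonicity in Lemma 7.1(ii). Chernoff's bound and stochastic monotonicity give
$$\begin{aligned}\mathbb P(Z_i(t)<\zeta\log n)&\le n^{-aG_1+C\zeta+o(1)},&&i\in S^*,\\ \mathbb P(Z_i(t)>-\zeta\log n)&\le n^{-aG_0+C\zeta+o(1)},&&i\notin S^*.\end{aligned}$$
For small $\zeta$, a union bound and (15) show that $t$ separates the estimated skills of the two groups.

*Part 2.* Let $x$ attain $a_{\rm MLE}$. For a small constant $\eta>0$, put $m_0=\lceil\eta n\rceil$ and $m_1=\min(k,m_0)$. Consider skills
$$x,\ \ \Delta,\ \ 0,\ \ x-\kappa\qquad\text{with multiplicities}\qquad k-m_1,\ \ m_1,\ \ m_0,\ \ n-k-m_0.\tag{16}$$
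Every such vector belongs to $\Theta$. Let $\pi_z$ denote the limiting proportions of the four groups.

By the Gärtner–Ellis theorem, $Z_i(t)/\log n$ satisfies a large deviation principle with speed $\log n$. Its rate function is the Legendre transform of the smooth function $a\sum_z\pi_z(M_z(u)-1)$. Each $M_z$ grows exponentially in both directions, so the rate function is finite and continuous. Since the $M_z$ share a minimizer, its value at zero is $aG_0+O(a\eta)$ for $\theta_i=0$, and $aG_1+O(a\eta)$ for $\theta_i=\Delta$.

If $\beta>0$, take $t=t_x$, so that $aG_0<1$ and $aG_1<\beta$. For small $\eta$ and $\zeta$, both
$$\#\{i:\theta_i=0,\ Z_i(t)\ge\zeta\log n\}\quad\text{and}\quad\#\{i:\theta_i=\Delta,\ Z_i(t)\le-\zeta\log n\}$$
have diverging expectations. Each pair of players affects at most two of the $Z_i$. By Lemma 8.2, both counts are positive with high probability.

If $\beta=0$, take $t$ slightly above $\Delta$. The formula for $G_0$ remains valid, and $aG_0(t,x)<1$ still holds. The first count is positive as before. The second is positive for small $\zeta$ by Chebyshev's inequality, because for a player of skill $\Delta$, the variable $Z_i(t)/\log n$ converges in probability to a negative constant.

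In both cases, (15) shows that the MLE ranks a player outside $S^*$ strictly above a player in $S^*$. ∎

## 9 Proofs of Lower Bounds

### 9.1 Proof of Theorem 6.1

Let $x$ attain $\mathcal E(1+\delta)$, and use the skills (16) with $\eta=c\delta$. Fix a set $U$ of $m_0+m_1$ players to carry the two middle groups, and fix the skills outside $U$. Give skill $\Delta$ to a uniformly random $m_1$-subset $S\subset U$, and skill $0$ to the rest of $U$. It suffices to prove the bound under this prior.

An estimator loses nothing by classifying the players outside $U$ correctly. We may therefore regard it as an $m_1$-subset $\widehat S\subset U$, with loss $|S\setminus\widehat S|/k$.

**Step 1: factorizing the likelihood.** We use the classical representation of a BTL game as a race [18]. The two players draw independent exponential times with rates $e^{\theta_i}$ and $e^{\theta_j}$, and the smaller time wins. Reveal these times for all games inside $U$. This can only help the estimator.

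For $i\in U$, let $\Lambda_i$ now denote the log-likelihood ratio of $\theta_i=\Delta$ against $\theta_i=0$, based on the edges of $i$, its games against $U^c$, and its own times. The posterior probability of $S$ is proportional to $\prod_{i\in S}e^{\Lambda_i}$. Given $S$, the variable $\Lambda_i$ has one law $P_1$ for all $i\in S$ and one law $P_0$ for all $i\in U\setminus S$, with $dP_1=e^{\Lambda}dP_0$.

For every $q$, the posterior probability of $|\widehat S\cap S|\ge q$ is maximized by selecting the $m_1$ largest $\Lambda_i$. This principle is classical [9]; see also [4]. To verify it, replace $j\in\widehat S$ by $i\notin\widehat S$, where $\Lambda_i\ge\Lambda_j$. The map $S\mapsto S\cup\{i\}\setminus\{j\}$ is a bijection from the sets on which the event is lost to those on which it is gained. It multiplies posterior probabilities by $e^{\Lambda_i-\Lambda_j}\ge1$.

It is therefore enough to analyze this rule. Break ties by independent uniform marks, and fix a deterministic cutoff for the pairs $(\Lambda_i,\text{mark}_i)$ in lexicographic order. Let $X$ count the players of $S$ below the cutoff, and let $Y$ count the players of $U\setminus S$ above it. The selected set either contains, or is contained in, the set above the cutoff. Hence
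$$|S\setminus\widehat S|\ge\min(X,Y).\tag{17}$$
Given $S$, Lemma 8.2 applies to both $X$ and $Y$.

**Step 2: the testing error.** Let $F(\lambda)=-\log\mathbb E_{P_1}e^{-\lambda\Lambda}$. Then
$$F(\lambda)=-\sum_{j\ne i}\log\big\{1-p\big(1-e^{-LJ_{\lambda,j}}\big)\big\}.$$
Here $J_{\lambda,j}=J_\lambda(\theta_j)$ for $j\notin U$. For $j\in U$, the exponential times give
$$J_{\lambda,j}=\log\{(1-\lambda)e^\Delta+\lambda\}-(1-\lambda)\Delta.$$
This function vanishes at $0$ and $1$, and its second derivative is of order $-\Delta^2$. It therefore obeys the bounds of Lemma 7.1(i).

The hypothesis gives $N\lesssim I_x(1/2)\le\log n$. Thus $p(1-e^{-LJ_{\lambda,j}})=O(\log n/n)$ uniformly. Since $|U|\le3\eta n$,
$$F(\lambda)\le(1+C\eta+o(1))I_x(\lambda)\le(1+\delta/4)I_x(\lambda).\tag{18}$$

We now tilt the measure, as in [14]. Under the law proportional to $e^{-\lambda\Lambda}dP_1$, the variable $\Lambda$ has mean $F'(\lambda)$ and variance $s_\lambda^2=-F''(\lambda)$. Put $\sigma^2=L\Delta^2$. Bounding the variance of each independent summand by its second moment gives
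$$\begin{aligned}s_\lambda^2&\le2p\sum_je^{-LJ_{\lambda,j}}\big\{L|\partial^2_\lambda J_{\lambda,j}|+L^2(\partial_\lambda J_{\lambda,j})^2\big\}\\&\le Cnp\,(\sigma^2+\sigma^4)\,e^{-c\lambda(1-\lambda)\sigma^2}.\end{aligned}\tag{19}$$
Considering $\sigma\le1$ and $\sigma>1$ separately, we find $\lambda(1-\lambda)s_\lambda\le C\sqrt N$ for all $\lambda\in[0,1]$.

We claim that
$$\alpha:=\mathbb E_{P_1}\min(1,e^{\tau-\Lambda})\ge\tfrac34\exp\{-\mathcal E_x(1+\delta/2)-C\sqrt N\}.\tag{20}$$
If $F'(0)+2s_0\le\tau$, Chebyshev's inequality gives $\alpha\ge3/4$. Otherwise, since $F'(1)\le0\le\tau$, some $\lambda\in[0,1]$ satisfies
$$F'(\lambda)+2(1-2\lambda)s_\lambda=\tau.$$
Under the corresponding tilted law, $\Lambda-\tau\in[-4(1-\lambda)s_\lambda,\,4\lambda s_\lambda]$ with probability at least $3/4$. Writing $\mathbb E_\lambda$ for the tilted expectation,
$$\begin{aligned}\alpha&=e^{-F(\lambda)+\lambda\tau}\,\mathbb E_\lambda\min\big\{e^{\lambda(\Lambda-\tau)},e^{-(1-\lambda)(\Lambda-\tau)}\big\}\\&\ge\tfrac34\exp\{-F(\lambda)+\lambda\tau-4\lambda(1-\lambda)s_\lambda\}.\end{aligned}$$
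Together with (18), this proves (20).

**Step 3: the case $\mathcal E_x(1+\delta/2)>0$.** The marks allow us to choose the cutoff so that $\mathbb EX=\mathbb EY=:M$. We have $m_1\ge\eta k$ and $m_0\ge\eta ke^\tau$. The Neyman–Pearson lemma therefore gives $2M\ge\eta k\alpha$. By (20) and Lemma 7.1(iv),
$$M\ge\tfrac38\eta\,ke^{-\mathcal E(1+\delta)}\exp(c\delta^2N-C\sqrt N).$$
Since $ke^{-\mathcal E(1+\delta)}\ge1$, we have $M\to\infty$. By Lemma 8.2, with high probability
$$\min(X,Y)\ge M/2\ge ke^{-\mathcal E(1+\delta)}.$$
The conclusion follows from (17).

**Step 4: the case $\mathcal E_x(1+\delta/2)=0$.** Now $(1+\delta/2)I_x'(0)\le\tau$, so $np\sigma^2\lesssim\tau$. Hence $\tau\to\infty$, and $m_1=k$ for large $n$. By (18) and (19),
$$F'(0)\le(1-\delta/5)\tau,\qquad s_0^2\lesssim\tau+\frac{\tau^2}{np}=o(\tau^2).$$
Choose the cutoff so that $P_0(\text{above})=\tau e^{-\tau}$. Then $\mathbb EY\ge\eta k\tau$, so $Y\ge k$ with high probability by Lemma 8.2. Also,
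$$P_1(\text{above})\le P_1\big(\Lambda>(1-\delta/10)\tau\big)+e^{(1-\delta/10)\tau}\,\tau e^{-\tau}=o(1).$$
By Markov's inequality applied to $k-X$, we have $X\ge k/2$ with high probability. By (17), the loss is then at least $1/2$. ∎

### 9.2 Proof of Theorem 3.3

By (8), $\mathcal E(1+\delta)\le\log k$ for a small constant $\delta$. If $N\to\infty$, Theorem 6.1 gives the result.

It remains to treat subsequences on which $npL\Delta^2$ is bounded. Extra games can only help an estimator, so we may increase $L$ until $npL\Delta^2$ diverges at a rate $o(\log n)$. Then $N\to\infty$, and $T\to0$ by (14). Theorem 6.1 applies again. ∎

We finally explain why $N\to\infty$ is necessary for consistency. In the last argument, $N$ can be made to diverge arbitrarily slowly, and $\mathcal E(1+\delta)\lesssim N$. So the loss cannot vanish uniformly when $np\to\infty$ and $npL\Delta^2$ is bounded.

If $np$ is bounded, permute the skills uniformly at random. Suppose there are $m\ge1$ isolated players, of whom $q$ belong to $S^*$. Given the data and $q$, these form a uniform $q$-subset of the isolated players. Any estimator therefore makes at least $q(m-q)/m$ mistakes on average. Given $m$, this quantity has mean $(m-1)k(n-k)/(n(n-1))$. Since $\mathbb Em$ is of order $n$, the expected loss stays bounded away from zero.

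## 10 Proofs of Technical Lemmas

*Proof of Lemma 7.1.* We have $J_0=J_1=0$ and
$$-\partial_\lambda^2J_\lambda(z)=\Delta^2\psi'((1-\lambda)\Delta-z)\in[c\Delta^2,\Delta^2/4].$$
Together with $1-e^{-y}\asymp\min(1,y)$, this gives (i). Part (ii) follows from (5), because $\psi'$ is even and decreasing on $[0,\infty)$.

The function $1-e^{-Ly}$ is concave and increasing in $y$, so $I_x$ is concave. The display also shows that $\partial_\lambda J_\lambda<0$ on $[1-c,1]$. Since $\tau\ge0$, this proves (iii).

For (iv), put $\lambda_0=c\delta/(1+L\Delta^2)$ with $c$ small. We have
$$\partial_\lambda J_\lambda\ge(1-C\lambda)\,\partial_\lambda J_\lambda|_{\lambda=0},\qquad e^{-LJ_\lambda}\ge1-C\lambda L\Delta^2.$$
Hence $I_x'(\lambda_0)\ge(1-\delta/8)I_x'(0)$. The hypothesis implies $\gamma I_x'(0)>\tau$, and so $(\gamma+\delta/2)I_x'(\lambda_0)>\tau$.

A maximizer $\lambda^*$ in $\mathcal E_x(\gamma+\delta/2)$ therefore satisfies $\lambda^*\ge\lambda_0$. By its optimality, $I_x(\lambda^*)\ge I_x(\lambda_0)\gtrsim\delta N$. Finally,
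$$\mathcal E_x(\gamma+\delta)\ge\mathcal E_x(\gamma+\delta/2)+\tfrac\delta2I_x(\lambda^*)\ge\mathcal E_x(\gamma)+c\delta^2N.\qquad∎$$

*Proof of Lemma 7.2.* **The core.** The pilot graph has law $\mathcal G(n,d/n)$. Let $e(S)$ count its edges inside a set $S$ of size $s\ge1$. Bennett's inequality gives
$$\mathbb P\Big(e(S)>\frac{ds}2\Big(\frac sn+\frac1{20}\Big)\Big)\le\exp\Big\{-\frac{ds}{80}\log\Big(1+\frac n{20s}\Big)\Big\}\le\Big(\frac{en}s\Big)^{-cds}.$$
There are at most $(en/s)^s$ sets of size $s$. With high probability, then, the bound on $e(S)$ holds for all $S$.

Let $S_0$ be the set deleted initially. Chebyshev's inequality gives $\mathbb E|S_0|\le Cn/d$, so $|S_0|=o(n)$ with high probability. Each vertex deleted later has more than $0.1d$ neighbors that were deleted before it. In particular, nothing is deleted if $S_0$ is empty.

If $S_0$ is nonempty and the number of later deletions reached $|S_0|$, the deleted set $S$ at that moment would satisfy $|S|=o(n)$ and $e(S)>d|S|/20$. This contradicts the bound on $e(S)$. Hence $|\mathcal C|=n-o(n)$.

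Every $S\subset\mathcal C$ with $|S|\le|\mathcal C|/2$ sends at least $0.8d|S|-2e(S)\ge d|S|/4$ edges to the rest of the core. Let $B$ be the edge–vertex incidence matrix of the core, and let $\mathcal L=B^TB$. Cheeger's inequality [13] bounds the spectral gap of $\mathcal L$ below by the squared edge expansion divided by twice the maximum degree. So the eigenvalues of $\mathcal L$ on $\mathbf 1^\perp$ lie in $[d/36,\,2.2d]$. From now on we condition on such a graph.

**The transform.** The increments of $\varphi$ lie in $[2/L,C/L]$. Let $|t|\le c_1$, $q=\psi(t)$ and $W'\sim\mathrm{Bin}(L-1,q)$. Then
$$g'(t)=Lq(1-q)\,\mathbb E[\varphi(W'+1)-\varphi(W')]\ge c.$$
Without the truncation in the definition of $\varphi$, this derivative would equal
$$Lq(1-q)\Big[\frac{1-(1-q)^L}{Lq}+\frac{1-q^L}{L(1-q)}\Big]=1-q^{L+1}-(1-q)^{L+1}.$$
Truncation changes an increment by at most $2$. It occurs only if $\min(W'+1,L-W')<L\psi(-c_1)/2$, which has probability at most $Ce^{-cL}$ by Hoeffding's inequality. Since $g(0)=0$, we conclude that
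$$\sup_{t\in\mathbb R}|g(t)-t|\le Ce^{-cL}.\tag{21}$$

Put $\xi_{ij}=\varphi(W_{ij})-g(\theta_i-\theta_j)$ on the oriented edges of the core. These variables are independent and centered. By the bounded differences inequality, they are sub-Gaussian with variance proxy $C/L$.

**Second moments.** Restrict $\theta$ to $\mathcal C$. Equation (3) reads
$$B^T\{g(B\widetilde\theta)-g(B\theta)\}=B^T\xi.\tag{22}$$
Take the inner product with $r$ and use $g'\ge c$. This gives $cd\|r\|^2\le\|r\|\,\|B^T\xi\|$. Since $\mathbb E\|B^T\xi\|^2\le Cnd/L$,
$$\frac1n\mathbb E\|r\|^2\le\frac C{dL}.\tag{23}$$

**Exponential moments.** We claim that for $0\le v\le c_1L$,
$$\frac1n\sum_{j\in\mathcal C}\mathbb Ee^{2v(|r_j|\wedge1)}\le Ce^{Cv^2/(dL)}.\tag{24}$$
This is immediate when $L$ is below any fixed constant, so assume that $L$ is large. By (21) and (22), $r=r'+r''$, where
$$r'=\mathcal L^+B^T\xi,\qquad r''=\mathcal L^+f,\qquad f\perp\mathbf 1,\qquad\|f\|_\infty\le Cde^{-cL}.$$
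Each $r_j'$ is sub-Gaussian with variance proxy $C\mathcal L^+_{jj}/L\le C/(dL)$.

To bound $r''$, let $P=I-\mathcal L/(3d)$. This is a stochastic matrix whose eigenvalues on $\mathbf 1^\perp$ lie in $[0,1-c]$. Let $|\cdot|_m$ denote the $L^m$ norm for the uniform probability measure on $\mathcal C$. For $m\ge2$,
$$|P^tf|_m\le|P^tf|_\infty^{1-2/m}\,|P^tf|_2^{2/m}\le(1-c)^{2t/m}\|f\|_\infty.$$
Since $r''=(3d)^{-1}\sum_{t\ge0}P^tf$, we obtain the deterministic bound $|r''|_m\le Cme^{-cL}$. Expanding the exponential shows that, for large $L$,
$$\frac1n\sum_{j\in\mathcal C}e^{4c_1L|r_j''|}\le C.$$
Cauchy–Schwarz combines this with the sub-Gaussian bound on $r'$ to give (24).

Finally, use $e^y-1\le ye^y$ and apply Cauchy–Schwarz to (23) and (24). This proves the lemma. ∎

*Proof of Lemma 8.2.* Let $f_i$ be the indicators of the events, and let $f_i=\sum_Tf_{i,T}$ be their orthogonal Hoeffding decompositions over subsets $T$ of the independent elements. For each nonempty $T$, at most two of the $f_{i,T}$ are nonzero. Therefore
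$$\operatorname{Var}X=\sum_{T\ne\emptyset}\mathbb E\Big(\sum_if_{i,T}\Big)^2\le2\sum_i\operatorname{Var}f_i\le2\mathbb EX.\qquad∎$$
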